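\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\begin{center}
{\LARGE Nature of singularity in static Einstein-scalar theory\\[4pt] without spherical symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study static and asymptotically flat solutions of the Einstein-scalar equations, assuming no spatial symmetry and nothing about horizons or the interior topology. We prove that every such solution with a nonconstant massless scalar field has a globally naked singularity. This remains true for a large class of potentials and in the presence of other matter obeying the strong energy condition. In the massless theory we bound the time that light needs to leave the singularity, sharply up to a factor two. We also show that the singularity is strong in the sense of Kr\'olak whenever the scalar field diverges there.
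\end{abstract}

The cosmic censorship hypothesis of Penrose \cite{Pen} asserts that the singularities of generic gravitational collapse cannot be seen from far away. Much of what is known about it comes from the scalar field, whose spherical collapse can end in naked singularities, with stability properties that depend on the perturbations allowed \cite{Chr}. A companion question concerns equilibrium states: which static configurations hide their singularities, and which expose them? This has usually been decided by examining exact or spherically symmetric solutions. One is then left to wonder whether the nakedness is caused by the matter or by the symmetry.

The basic static solution of the Einstein-massless scalar (EMS) equations is due to Fisher and to Janis, Newman and Winicour (JNW) \cite{JNW}. Virbhadra, Jhingan and Joshi \cite{VJJ} showed that its singularity is globally naked and strong. Naked singularities also occur in higher dimensions \cite{XZ} and for self-interacting fields \cite{ZS}. The most general result known to us, by Stashko, Zhdanov and Hertzberg \cite{SZH}, covers sigma models with nonnegative potentials. All these works assume spherical symmetry. Without it, the no-hair theorems exclude a \emph{regular} horizon \cite{Hair}, and Reiris \cite{Rei} proved that a static solution with a nontrivial massless or massive field is geodesically incomplete. Neither result says that a singularity is naked, since the static region could end at a \emph{singular} horizon and still be globally hyperbolic. This is what happens for the extremal dilaton black hole \cite{GHS}, where the scalar is coupled to a Maxwell field.

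Here we exclude that possibility and extend the nakedness result of \cite{VJJ} to all static and asymptotically flat solutions with a nontrivial scalar field. We then estimate the depth of the singularity and examine its strength. Three ideas are borrowed. The first is comparison geometry in the optical metric \cite{BF}. The second is that the Raychaudhuri equation limits the variation of a scalar field along a light ray \cite{HW}. The third is the cutoff method for subharmonic functions of Yau and Karp \cite{Yau}. The new step is to apply that method to the scalar field plus an arbitrarily small multiple of the gravitational potential. This combination can be controlled without knowing anything about the inner boundary. We set $G=c=1$ and use the signature $(+,-,-,-)$. All fields are smooth, and $f_+$ denotes $\max(f,0)$.

The field equations we consider are
\be\label{field}
R_{ij}=8\pi\Big(\Phi_{,i}\Phi_{,j}-V(\Phi)\,g_{ij}+T_{ij}-\tfrac12T^a_a\,g_{ij}\Big),
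\qquad \Phi_{,i}^{\ ;i}+V'(\Phi)=0 .
\ee
The tensor $T_{ij}$ describes any other matter, for example an electromagnetic field. It is required to satisfy the strong energy condition,
\be\label{sec}
\big(T_{ij}-\tfrac12T^a_a\,g_{ij}\big)X^iX^j\ge0\quad\text{for all causal }X^i .
\ee
Of the potential we require that, for some positive constants $C$ and $b$,
\be\label{pot}
\Phi V'(\Phi)\ge0,\qquad V(\Phi)\le C\big(e^{b|\Phi|}+|V'(\Phi)|\big),\qquad b^2<48\pi .
\ee
The EMS equations are the case $V=0$, $T_{ij}=0$. Other admissible potentials are positive multiples of $\Phi^2$, of $\Phi^4$, and of $\cosh(b'\Phi)$ for any $b'$. The threshold $48\pi$ also appears in the spherical analysis of \cite{SZH}.

Let $\mathcal M$ be a spacetime with a Killing field $\xi$. We assume that one connected component $\mathcal D$ of the set where $\xi$ is timelike has the static form $\mathbb R\times\Sigma$, with $\xi=\partial_t$ and metric
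\be\label{metric}
g=e^{2U}\,(dt^2-\hat g).
\ee
Here $U$, $\Phi$ and the optical metric $\hat g$ are defined on the connected three-manifold $\Sigma$, which has no boundary. We assume that $\Sigma$ has an asymptotically flat end $r\ge R_0$. This means that, in Cartesian coordinates there and for some $\alpha>0$,
\be\label{af}
U,\ \hat g-\delta=O(r^{-\alpha}),\qquad \partial U,\ \partial\hat g=O(r^{-1-\alpha}),\qquad \Phi\to0 .
\ee
For a massless field any finite limit of $\Phi$ can be shifted to zero. Nothing is assumed about the rest of $\Sigma$. It may have any topology and any number of further ends, and the fields may be unbounded there.

We say that $\mathcal M$ has a \emph{globally naked singularity} if there is a null geodesic $\Gamma$ in $\mathcal D$ such that
\begin{itemize}
\item[(a)] $\Gamma$ is past incomplete and has no past endpoint in $\mathcal M$;
\item[(b)] $\Gamma$ is future complete and escapes to $r=\infty$;
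\item[(c)] $t$ has a finite limit at the past end of $\Gamma$.
\end{itemize}
As in the singularity theorems, one has an inextendible $\mathcal M$ in mind in (a), though the proof does not use this. Condition (c) is the test applied to the JNW solution in \cite{VJJ}. It distinguishes a naked singularity from a white hole or a singular horizon, for which $t\to-\infty$.

From now on gradients and lengths refer to $\hat g$, while areas refer to the physical metric $e^{2U}\hat g$. We put
\be
\varphi=\sqrt{4\pi}\,\Phi,\qquad d\nu=e^{2U}d\mathrm{vol}_{\hat g},\qquad
Lf=e^{-2U}\,\mathrm{div}_{\hat g}\big(e^{2U}\nabla f\big).
\ee
The operator $L$ is symmetric with respect to $d\nu$. For the metric (\ref{metric}) one has $R_{tt}=LU$, and $f_{,i}^{\ ;i}=-e^{-2U}Lf$ for any static function $f$. Equations (\ref{field}) and (\ref{sec}) therefore give
\be\label{L}
L\varphi=\sqrt{4\pi}\,e^{2U}V',\qquad LU\ge-8\pi e^{2U}V,
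\ee
and, for every null vector $v^i$,
\be\label{null}
R_{ij}v^iv^j\ge2(\varphi_{,i}v^i)^2 .
\ee
In the EMS theory $L\varphi=LU=0$, and (\ref{null}) is an equality.

We first study the light rays sent inwards from a closed surface. Let $S$ be a compact connected surface dividing $\Sigma$ into an outer part, which differs from the end $r\ge R_0$ by a relatively compact set, and a closed inner part $\Omega$. Let $A$ be the area of $S$ and $\rho$ the optical distance from $S$ in $\Omega$. Define
\be
\Omega_s=\{\rho\le s\},\qquad \ell=\sup\{s:\ \Omega_s\text{ is compact}\}\in(0,\infty].
\ee
Our main task is to show that the depth $\ell$ is finite.

For $p\in S$ let $c_p(s)$ be the inward normal geodesic of $\hat g$ with unit speed. Let $s(p)$ be the supremum of those $s<\ell$ for which $\rho(c_p(s))=s$. Since $\Omega_s$ is compact for $s<\ell$, every point with $\rho<\ell$ is joined to $S$ by a minimizing normal geodesic. The cut locus has measure zero, so $(p,s)$ with $0\le s<s(p)$ are coordinates on almost all of $\{\rho<\ell\}$ \cite{HK}. Let $J(p,s)>0$ be the area element of the surface $\rho=s$ divided by the area element $dA$ of $S$. Then
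\be\label{polar}
d\nu=J\,ds\,dA,\qquad J(p,0)=1 .
\ee
The curves $s\mapsto(t=s,\,c_p(s))$ are the ingoing null geodesics normal to $S$. An affine parameter $\tau$ is given by $d\tau=e^{2U}ds$. We write
\be
y=-\frac{d\ln J}{ds},\qquad z=-\frac{d\ln J}{d\tau}=e^{-2U}y,
\ee
so that $-z$ is the expansion. A subscript $0$ will denote the value at the starting point $p$. We suppose that
\be\label{h}
h\equiv\min_S y_0>0,
\ee
which says that $S$ has positive mean curvature. By (\ref{af}) this holds for all large coordinate spheres, where $y_0=2/r+O(r^{-1-\alpha})$.

The Raychaudhuri equation \cite{Wald} and (\ref{null}) give
\be\label{ray}
\frac{dz}{d\tau}\ge\frac{z^2}{2}+2\Big(\frac{d\varphi}{d\tau}\Big)^2 .
\ee
Hence $z$ stays positive and $J$ decreases, so that
\be\label{vol}
J\le1,\qquad \int_0^{s(p)}Jy\,ds\le1,\qquad \nu(\Omega_s)\le As\quad(s<\ell).
\ee
Also $d(1/z)/d\tau\le-1/2$. The limit $\tau_*$ of $\tau$ as $s\to s(p)$ is therefore finite, and
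\be\label{aff}
\tau_*-\tau\le2/z .
\ee
Now take any $\lambda\ge2$ and put $\kappa=(\lambda^2-4)/8$. Dividing (\ref{ray}) by $z$ and using $2X^2/z\ge\lambda|X|-\lambda^2z/8$, we get
\[
\frac{d\ln z}{d\tau}\ge\lambda\Big|\frac{d\varphi}{d\tau}\Big|-\kappa z .
\]
Integration along the ray yields
\be\label{key1}
\lambda|\varphi-\varphi_0|\le\ln\frac{z}{z_0}+\kappa\ln\frac1J ,
\ee
or, equivalently,
\be\label{key2}
\lambda|\varphi-\varphi_0|+2(U-U_0)\le\ln\frac{y}{y_0}+\kappa\ln\frac1J .
\ee
For $\lambda=2$, (\ref{key1}) is the field excursion bound of \cite{HW}. We shall need arbitrarily large $\lambda$.

Two integral estimates follow. Let $W_\lambda$ be the positive part of the left side of (\ref{key2}). Since $(\ln X)^2\le4X/e^2$ for $X\ge1$, Eqs.~(\ref{polar}) and (\ref{vol}) give, for $s<\ell$,
\[
\int_{\Omega_s}\Big(\ln\frac y{y_0}\Big)_+^2d\nu\le\frac{4A}{e^2h},\qquad
\int_{\Omega_s}\Big(\ln\frac1J\Big)^2d\nu\le\frac{4As}{e^2}.
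\]
Consequently
\be\label{L2}
\Big(\int_{\Omega_s}W_\lambda^2\,d\nu\Big)^{1/2}\le\frac{2\sqrt A}{e}\Big(\frac1{\sqrt h}+\kappa\sqrt s\Big).
\ee
For the second estimate, increase $b$ if necessary so that $16\pi\le b^2<48\pi$. Use (\ref{key1}) with $\lambda=b/\sqrt{4\pi}$, for which $0\le\kappa<1$. Along each ray
\[
\int e^{2U+b|\Phi|}J\,ds\le\frac{e^{b|\Phi_0|}}{z_0}\int zJ^{1-\kappa}\,d\tau\le\frac{e^{b|\Phi_0|}}{(1-\kappa)z_0},
\]
because $zJ\,d\tau=-dJ$. Integrating over $S$ we obtain
\be\label{I}
I\equiv\int_{\rho<\ell}e^{2U+b|\Phi|}\,d\nu<\infty .
\ee

We can now prove that the depth is finite. Suppose that $\varphi(x_1)\ne0$ at some point $x_1$. Take for $S$ a coordinate sphere so large that (\ref{h}) holds, $x_1\in\Omega$, and
\be
\max_S|\varphi|<m<|\varphi(x_1)|
\ee
for some number $m$. Assume, for a contradiction, that $\ell=\infty$. For $0<\epsilon\le1$ define on $\Omega$
\be
f=(|\varphi|-m)_+,\qquad f_\epsilon=f+\epsilon\big(U-\max_SU\big),\qquad u=(f_\epsilon)_+ .
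\ee
The function $u$ vanishes on $S$. Along each ray $f\le|\varphi-\varphi_0|$, and so $\lambda u\le W_\lambda$ with $\lambda=2/\epsilon$. For fixed $\epsilon$, (\ref{L2}) gives
\be\label{growth}
\int_{\Omega_s}u^2\,d\nu=O(s)\qquad(s\to\infty).
\ee

Kato's inequality \cite{Kato} states that $L(F_+)\ge1_{\{F>0\}}LF$ in the weak sense, for any smooth $F$. We apply it to $F=\pm\varphi-m$. With (\ref{pot}) and (\ref{L}) we find
\[
Lf\ge\sqrt{4\pi}\,e^{2U}|V'|\,1_{\{|\varphi|>m\}},\qquad
LU\ge-8\pi C\,e^{2U}\big(e^{b|\Phi|}+|V'|\big).
\]
Let $\epsilon$ be so small that $8\pi C\epsilon\le\sqrt{4\pi}$. Where $|\varphi|>m$, the terms in $|V'|$ then make a nonnegative contribution to $Lf_\epsilon$. Elsewhere $|V'|$ is bounded. Hence
\be\label{sub}
Lf_\epsilon\ge-\epsilon\,C_1e^{2U+b|\Phi|}
\ee
in the weak sense, with $C_1$ independent of $\epsilon$.

Let $\eta$ equal $1$ on $\Omega_s$, vanish outside $\Omega_{2s}$, and be linear in $\rho$ in between. The function $\eta^2u/(1+u)$ is Lipschitz, lies between $0$ and $1$, and vanishes on $S$. It has compact support because $\ell=\infty$. Testing (\ref{sub}) with it gives
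\[
\int_\Omega\frac{\eta^2|\nabla u|^2}{(1+u)^2}\,d\nu\le\epsilon C_1I+\int_\Omega\frac{2\eta u\,|\nabla u||\nabla\eta|}{1+u}\,d\nu .
\]
The last integrand is at most $\frac12\eta^2|\nabla u|^2/(1+u)^2+2u^2|\nabla\eta|^2$. Therefore
\be
\int_{\Omega_s}\frac{|\nabla u|^2}{(1+u)^2}\,d\nu\le2\epsilon C_1I+\frac4{s^2}\int_{\Omega_{2s}}u^2\,d\nu .
\ee
We first let $s\to\infty$ at fixed $\epsilon$. By (\ref{growth}),
\be
\int_\Omega\frac{|\nabla u|^2}{(1+u)^2}\,d\nu\le2\epsilon C_1I .
\ee
We then let $\epsilon\to0$. At each point of the open set $\{f>0\}$ we have $u\to f$ and $\nabla u\to\nabla f$. By Fatou's lemma, $\nabla f=0$ on this set. The set where $f=f(x_1)>0$ is thus open and closed in the connected space $\Omega$. This is impossible, since $f=0$ on $S$. Hence $\ell<\infty$.

It remains to construct $\Gamma$. The set $\Omega_\ell$ is not compact, for otherwise a slightly larger $\Omega_s$ would be compact too. The points with $\rho<\ell$ are dense in it. So there are minimizing segments $c_{p_n}$, of lengths $s_n<\ell$, whose endpoints have no convergent subsequence. Necessarily $s_n\to\ell$, and we may assume that $p_n\to p\in S$. Since each $\Omega_s$ with $s<\ell$ is compact, $c_p$ exists and is minimizing on $[0,\ell)$. If $c_p(s)$ had an accumulation point in $\Sigma$ as $s\to\ell$, it would converge to that point, its length being finite, and it would extend beyond $s=\ell$. Continuous dependence on initial data would then make the points $c_{p_n}(s_n)$ converge. So $c_p$ has no such accumulation point.

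Continue $c_p$ outwards to negative $s$, and consider the null geodesic
\be
\Gamma(s)=\big(t=-s,\ c_p(s)\big),\qquad s<\ell,
\ee
whose future direction is that of decreasing $s$. At its past end $t\to-\ell$, which is (c). If $S$ was chosen large enough, (\ref{af}) shows that the Hessian of $r^2$ is at least $\hat g$ outside $S$. A geodesic leaving $S$ outwards therefore exists for all negative $s$ and runs to $r=\infty$. As $U\to0$ there, its affine length is infinite, which is (b).

By (\ref{aff}), $\Gamma$ is past incomplete, and $k=\tau_*-\tau$ is an affine parameter vanishing at its past end. Suppose that $\Gamma$ had a past endpoint in $\mathcal M$. This point would lie on the boundary of $\mathcal D$, where $g(\xi,\xi)=0$, and the geodesic would continue smoothly through it. Then $e^{2U}=g(\xi,\xi)\le\text{const}\cdot k$ near $k=0$, and
\be
\ell=\int_0^{\tau_*}e^{-2U}dk=\infty,
\ee
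which is false. This proves (a), and we have our main result.

\begin{quote}\em
Let a solution of {\rm(\ref{field})--(\ref{pot})} be static and asymptotically flat in the sense of {\rm(\ref{metric})} and {\rm(\ref{af})}. Unless $\Phi$ vanishes identically in the static region, the solution has a globally naked singularity. In particular, this holds for every such solution of the EMS equations with nonconstant scalar field.
\end{quote}

The part $0\le s<\ell$ of $\Gamma$ lies in the causal future of the event $(-2\ell,p)$ and in the causal past of $(0,p)$, but in no compact subset of $\mathcal D$. Thus $\mathcal D$ is not globally hyperbolic. Read in the opposite direction, this is a no-hair theorem which needs no regularity of the horizon: \emph{if $\mathcal D$ is globally hyperbolic, then $\Phi=0$ in $\mathcal D$.}

Next we ask how deep the singularity can lie in the EMS theory. With $\partial_n$ the outward unit normal derivative of $\hat g$, the mass and the scalar charge are
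\be
M=\frac1{4\pi}\oint_S\partial_nU\,dA,\qquad Q=-\frac1{4\pi}\oint_S\partial_n\varphi\,dA .
\ee
They do not depend on $S$, because $LU=L\varphi=0$. Suppose that $M\ge0$ and $Q\ne0$, and choose the sign of $\Phi$ so that $Q>0$. Put
\be
P=\sqrt{M^2+Q^2},\qquad \lambda=\frac{2(P+M)}{Q},\qquad w=2U+\lambda\varphi .
\ee
Then $\lambda\ge2$ and
\be\label{flux}
\kappa+1=\frac{P}{P-M},\qquad Lw=0,\qquad \oint_S\partial_nw\,dA=-8\pi P .
\ee
Let $S$ now be any surface satisfying (\ref{h}) on which $w$ has a constant value $w_0$. Under the usual twice differentiable expansions at infinity, $w=2P/r+O(r^{-2})$, and all distant level surfaces of $w$ qualify. Set $u=(w-w_0)_+$ and $\bar u=(w_0-w)_+$. Then $u\le W_\lambda$ and $u=w-w_0+\bar u$.

Fix $0<s<\ell$ and let $\chi=(1-3\rho/s)_+$. Testing $Lw=0$ with $\chi\min(\bar u/\delta,1)$, which vanishes on $S$, gives
\[
\int_\Omega\min(\bar u/\delta,1)\,\langle\nabla\bar u,\nabla\chi\rangle\,d\nu
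=-\frac1\delta\int_{0<\bar u<\delta}\chi|\nabla\bar u|^2d\nu\le0 .
\]
Letting $\delta\to0$ and using (\ref{flux}), we get
\[
-\int_\Omega\langle\nabla u,\nabla\chi\rangle\,d\nu\ge-\int_\Omega\langle\nabla w,\nabla\chi\rangle\,d\nu=8\pi P .
\]
By (\ref{vol}), $\int|\nabla\chi|^2d\nu\le3A/s$. The Cauchy-Schwarz inequality therefore yields
\be\label{low}
\int_{\Omega_{s/3}}|\nabla u|^2d\nu\ge\frac{(8\pi P)^2s}{3A}.
\ee
Now let $\eta$ equal $1$ on $\Omega_{s/3}$, vanish outside $\Omega_s$, and be linear in $\rho$ in between. Testing $Lw=0$ with $\eta^2u$ gives $\int|\nabla(\eta u)|^2d\nu=\int u^2|\nabla\eta|^2d\nu$. With (\ref{L2}) this implies
\be\label{up}
\int_{\Omega_{s/3}}|\nabla u|^2d\nu\le\frac{9A}{e^2s^2}\Big(\frac1{\sqrt h}+\kappa\sqrt s\Big)^2 .
\ee
Comparing (\ref{low}) with (\ref{up}), we find
\be
\frac{8\pi Ps}{A}\le\frac{\sqrt{27}}{e}\Big(\kappa+\frac1{\sqrt{hs}}\Big).
\ee
If $s\ge1/h$, the right side is less than $2(\kappa+1)=2P/(P-M)$. Since $s<\ell$ was arbitrary, we conclude the following.

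\begin{quote}\em
In the EMS theory with $M\ge0$ and $Q\ne0$, light from the singularity reaches such a surface $S$ after a Killing time
\be\label{depth}
\ell\le\max\left\{\frac1h,\ \frac{A}{4\pi\big(\sqrt{M^2+Q^2}-M\big)}\right\}.
\ee
\end{quote}

The JNW solution shows that this bound is close to optimal. In the notation of \cite{VJJ} its line element is
\be
B\,dt^2-B^{-1}dr^2-(r-a_-)^{1-\beta}(r+a_+)^{1+\beta}(d\theta^2+\sin^2\theta\,d\phi^2),
\ee
where
\[
B=\Big(\frac{r-a_-}{r+a_+}\Big)^{\beta},\qquad a_\pm=\frac{r_0(\mu\pm1)}2,\qquad \mu=\frac1\beta=\sqrt{1+16\pi\sigma^2},
\]
and $\Phi=\sigma\ln B$. We take $r_0>0$ and $\sigma\ne0$. Then $M=r_0/2$ and $P-M=a_-$. The area of the sphere of coordinate radius $r$ satisfies $B\,dA/dr=8\pi r$. Hence $h=8\pi r/A$ and
\be
\frac{A}{8\pi r}<\ell=\int_{a_-}^r\frac{dr}{B}<\frac{A}{8\pi a_-}.
\ee
The right side of (\ref{depth}) equals $A/(4\pi a_-)$, and its ratio to $\ell$ tends to $2$ as $r\to a_-$. So the second entry in (\ref{depth}) cannot be reduced by more than a factor two. Moreover, $\ell\ge(\mu r_0)^\beta(r-a_-)^{1-\beta}/(1-\beta)$. At fixed $r$ and $M$, both sides of (\ref{depth}) therefore grow like $Q^{-2}$ in the Schwarzschild limit.

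We turn to the strength of the singularity, again for the general equations (\ref{field}). Let $v^i=dx^i/dk$ be the tangent to $\Gamma$, and put
\be
K_\gamma=\int_0^{\tau_*}k^\gamma R_{ij}v^iv^j\,dk .
\ee
By the results of Clarke and Kr\'olak \cite{CK}, $K_0=\infty$ is sufficient for the singularity to be strong in the sense of Kr\'olak, and $K_1=\infty$ is sufficient for it to be strong in the sense of Tipler. For $0<k<k_1\le\tau_*$, Eq.~(\ref{null}) and the Cauchy-Schwarz inequality give
\be\label{cs}
2\,|\varphi(k)-\varphi(k_1)|^2\le\int_k^{k_1}\frac{dk'}{k'^{\,\gamma}}\ \int_0^{k_1}k'^{\,\gamma}R_{ij}v^iv^j\,dk' .
\ee
If $K_\gamma$ is finite for some $\gamma<1$, it follows that $\varphi$ is bounded on $\Gamma$. If $K_1$ is finite, the last integral can be made arbitrarily small by the choice of $k_1$, and so $\varphi^2=o(\ln(1/k))$. Further, the physical length of $c_p$ inside $S$ is $\int_0^\ell e^Uds\le(\ell\tau_*)^{1/2}<\infty$. An unbounded $\Phi$ on this curve therefore has an unbounded physical gradient, and in the EMS theory the Ricci scalar is $8\pi g^{ij}\Phi_{,i}\Phi_{,j}$. We have thus shown the following.

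\begin{quote}\em
If $\Phi$ is unbounded on $\Gamma$, then $K_\gamma=\infty$ for every $\gamma<1$, and the naked singularity is strong in the sense of Kr\'olak. In the EMS theory the Ricci scalar is then unbounded on $\Gamma$. If also $\limsup_{k\to0}\Phi^2/\ln(1/k)>0$, the singularity is strong in the sense of Tipler.
\end{quote}

The first hypothesis holds whenever $|\Phi|$ tends to infinity at the inner boundary of $\Sigma$, at any rate whatever. In the other direction, (\ref{aff}) and (\ref{key1}) with $\lambda=2$ show that on $\Gamma$ one always has
\be
|\Phi|\le(16\pi)^{-1/2}\ln(1/k)+\text{const}\qquad(k\to0).
\ee
For the JNW solution $|\Phi|\sim(|\sigma|/\mu)\ln(1/k)$. It satisfies both hypotheses, and it approaches this upper bound as $|\sigma|\to\infty$.

The criterion for strength verified in \cite{VJJ} is that $k^2R_{ij}v^iv^j$ has a nonzero limit. Unlike nakedness, this property does not extend to all static EMS solutions. It implies $|d\varphi/dk|\ge\text{const}/k$ near $k=0$, and so it forces $\varphi$ to diverge. Consider, however, the scalar version of Zipoy's ring solution \cite{Ring}, with line element
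\be
dt^2-\Big(\frac{x^2+\cos^2\theta}{x^2+1}\Big)^{1+q^2}\big[dx^2+(x^2+1)d\theta^2\big]-(x^2+1)\sin^2\theta\,d\phi^2
\ee
and $\varphi=q(\arctan x-\pi/2)$, where $q\ne0$ and $x\in\mathbb R$. It solves the EMS equations and is asymptotically flat. Its Ricci scalar,
\be
R=-\frac{2q^2(x^2+1)^{q^2-1}}{(x^2+\cos^2\theta)^{1+q^2}},
\ee
diverges on the ring $x=0$, $\theta=\pi/2$, which is the naked singularity of this solution. But $\varphi$ is bounded, so no null geodesic meets the criterion.

To summarize, the nakedness of the JNW singularity does not depend on spherical symmetry. No static and asymptotically flat deformation, however large, gives a solution free of naked singularities while the scalar field remains nontrivial. Nor can this be achieved by adding a potential of the type (\ref{pot}) or matter obeying (\ref{sec}). Our argument does not cover rotating solutions, or the non-monotonic potentials and general sigma models treated under spherical symmetry in \cite{SZH}. We also do not know whether the divergence of $\Phi$ alone implies strength in the sense of Tipler. Finally, these results concern equilibrium states and say nothing about their formation. Their bearing on cosmic censorship is that a collapse which respects it cannot settle down to a static state carrying any such scalar field, even one with a singular horizon.

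\begin{thebibliography}{99}

\bibitem{Pen}
R. Penrose, {\em Riv. Nuovo Cim.} {\bf 1}, 252 (1969).

\bibitem{Chr}
D. Christodoulou, {\em Ann. Math.} {\bf 140}, 607 (1994); {\em Ann. Math.} {\bf 149}, 183 (1999);
W. Zheng, arXiv:2605.16235.

\bibitem{JNW}
I. Z. Fisher, {\em Zh. Eksp. Teor. Fiz.} {\bf 18}, 636 (1948);
A. I. Janis, E. T. Newman and J. Winicour, {\em Phys. Rev. Lett.} {\bf 20}, 878 (1968).

\bibitem{VJJ}
K. S. Virbhadra, S. Jhingan and P. S. Joshi, {\em Int. J. Mod. Phys.} {\bf D6}, 357 (1997), gr-qc/9512030.

\bibitem{XZ}
B. C. Xanthopoulos and T. Zannias, {\em Phys. Rev.} {\bf D40}, 2564 (1989).

\bibitem{ZS}
V. I. Zhdanov and O. S. Stashko, {\em Phys. Rev.} {\bf D101}, 064064 (2020), arXiv:1912.00470.

\bibitem{SZH}
O. S. Stashko, V. I. Zhdanov and M. P. Hertzberg, arXiv:2610.40853.

\bibitem{Hair}
J. E. Chase, {\em Commun. Math. Phys.} {\bf 19}, 276 (1970);
J. D. Bekenstein, {\em Phys. Rev.} {\bf D5}, 1239 (1972);
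M. Heusler, gr-qc/9610019.

\bibitem{Rei}
M. Reiris, arXiv:1507.04570.

\bibitem{GHS}
G. W. Gibbons and K. Maeda, {\em Nucl. Phys.} {\bf B298}, 741 (1988);
D. Garfinkle, G. T. Horowitz and A. Strominger, {\em Phys. Rev.} {\bf D43}, 3140 (1991).

\bibitem{BF}
S. Borghini and M. Fogagnolo, arXiv:2307.14618;
W. Wylie, {\em Trans. Amer. Math. Soc.} {\bf 369}, 6661 (2017).

\bibitem{HW}
A. Herderschee and A. C. Wall, arXiv:2510.01554.

\bibitem{Yau}
S.-T. Yau, {\em Indiana Univ. Math. J.} {\bf 25}, 659 (1976);
L. Karp, {\em Math. Z.} {\bf 179}, 535 (1982).

\bibitem{HK}
E. Heintze and H. Karcher, {\em Ann. Sci. \'Ec. Norm. Sup.} {\bf 11}, 451 (1978).

\bibitem{Wald}
R. M. Wald, General Relativity (University of Chicago Press, Chicago, 1984), Sec.~9.2.

\bibitem{Kato}
T. Kato, {\em Israel J. Math.} {\bf 13}, 135 (1972).

\bibitem{CK}
C. J. S. Clarke and A. Kr\'olak, {\em J. Geom. Phys.} {\bf 2}, 127 (1985).

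\bibitem{Ring}
D. M. Zipoy, {\em J. Math. Phys.} {\bf 7}, 1137 (1966);
G. W. Gibbons and M. S. Volkov, arXiv:1701.05533, Eq.~(5.16) combined with the rotation (2.5).

\end{thebibliography}
\end{document}
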